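\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\operatorname{Per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}.}

\title[Nonlocal area minimizers without tangent cones]{Minimizers of weighted nonlocal area functionals without tangent cones}
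\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study partitions of $\R^n$ into finitely many phases that minimize a weighted nonlocal area functional of order $s\in(0,1)$. For two phases, for equal weights, and for the weights produced by fractional phase transitions, every blow-up of a minimizer is a cone.

We prove that this is false for general weights. For every $s\in(0,1)$ and every $n\geq5$, there is a minimizer with a singular point at which no blow-up is a cone. The same holds for $n=4$ and small $s$. In particular, these functionals have no monotonicity formula, although their kernel is isotropic and homogeneous.

In dimension five the phenomenon survives perturbations of the weights and of the exterior datum, and it occurs arbitrarily close to the weights of a phase transition model.
\end{abstract}

\maketitle

\section{Introduction}

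Singularities of minimal interfaces are usually studied by magnification. One dilates a minimizer around a point and passes to a limit. A monotonicity formula shows that the limit is a cone, and dimension reduction, stratification and the classification of junctions all start from there.

For classical mixtures of immiscible fluids this works for all surface tensions satisfying the triangle inequality. When area is replaced by a long-range interaction, the energy is lower semicontinuous for all positive surface tensions, and minimizers always exist. One may therefore expect the usual picture to hold with no restriction on the coefficients. In this paper we show that it can break down at the first step: a nonlocal minimizer may stay at a fixed distance from all cones, at all scales.

\medskip

To be precise, let $s\in(0,1)$ and let $I$ be a finite set of phases. By \emph{weights} we mean numbers $\sigma_{i,j}=\sigma_{j,i}$, with $\sigma_{i,i}=0$ and $\sigma_{i,j}>0$ for $i\neq j$. We identify a partition $\{E_i\}_{i\in I}$ of $\R^n$ with the measurable map $u:\R^n\to I$ that equals $i$ on $E_i$. Its energy in $\Omega$ is
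\begin{equation}\label{eq:F}
\F^s(u,\Omega):=\sum_{\{i,j\}}\sigma_{i,j}\per^s_\Omega(E_i,E_j)
=\frac12\iint_{Q_\Omega}\frac{\sigma_{u(x),u(y)}}{|x-y|^{n+s}}\,dx\,dy,
\end{equation}
where $Q_\Omega:=(\R^n\times\R^n)\setminus(\Omega^c\times\Omega^c)$. We call $u$ a \emph{minimizer} in an open set $\Omega$ if $\F^s(u,\Omega')\leq\F^s(u',\Omega')$ whenever $\Omega'\subset\Omega$ is a bounded Lipschitz open set and $u'=u$ outside $\Omega'$.

\begin{definition}
A \emph{cone} with vertex $x_0$ is a partition that is invariant under the dilations centered at $x_0$. A \emph{blow-up} of $u$ at $x_0$ is a limit, locally in measure, of $u(x_0+r_k\,\cdot)$ with $r_k\to0$. We measure the distance of $u$ from cones by
\[
\D(u;x_0,r):=r^{-n}\inf\big\{|\{u\neq v\}\cap B_r(x_0)|\ \text{ s.t. $v$ is a cone with vertex $x_0$}\big\}.
\]
\end{definition}

\subsection{Blow-ups of minimizers}

For two phases, Caffarelli, Roquejoffre and Savin \cite{CRS} proved a monotonicity formula and deduced that blow-ups are cones. Colombo and Maggi \cite{CM} obtained conical blow-ups for any number of phases with equal weights; see Cesaroni and Novaga \cite{CN} for weights of the form $\alpha_i+\alpha_j$.

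Dipierro, Valdinoci and Vaughan \cite{DVV} studied \eqref{eq:F} for three phases without the triangle inequality. They showed that such weights arise from multi-well phase transitions, computed the $\Gamma$-limit as $s\nearrow1$, and left the regularity of minimizers open. The $\Gamma$-limit for any number of phases is due to Gabard and Millot \cite{GM2}.

The work closest to ours is \cite{GM}, also by Gabard and Millot. They develop a regularity theory for \emph{Euclidean} weights, namely
\[
\sigma_{i,j}=|a_i-a_j|^2\qquad\text{for some points $a_i$ of a Euclidean space.}
\]
These are exactly the weights that come from fractional Allen--Cahn systems. For them, \eqref{eq:F} is a fractional Dirichlet energy, so the extension of \cite{CS} provides a monotonicity formula (see \cite{MPS}) and blow-ups are cones. It is suggested in \cite{GM} that a general regularity theory should require nothing beyond the positivity of the weights. Our main result shows that such a theory cannot include the existence of tangent cones.

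\begin{theorem}\label{thm:main}
Let $s\in(0,1)$ and $n\geq5$. Then there exist a finite set of phases, weights $\sigma_{i,j}$, a minimizer $u$ in $\R^n$ and a linear subspace $L$ of dimension $n-5$ such that no blow-up of $u$ at any point of $L$ is a cone.

If $s$ is sufficiently small, the same holds for $n\geq4$, with $L$ of dimension $n-4$.
\end{theorem}

This is stronger than non-uniqueness of tangent objects. For instance, in White's example \cite{White} of a harmonic map with non-unique tangent maps, each tangent map is still homogeneous. Theorem~\ref{thm:main} also excludes monotonicity formulas of any form.

\begin{corollary}\label{cor:mono}
For the weights of Theorem~\ref{thm:main}, there is no real function $\Theta$ on the set of minimizers in $\R^n$ with the following properties: $\Theta$ is continuous for local convergence in measure, and $r\mapsto\Theta(u(r\,\cdot))$ is monotone for every $u$ and constant only if $u$ is a cone.
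\end{corollary}

\subsection{Stability of the phenomenon}

No fine tuning is involved. Both the weights and the exterior datum may range over open sets, and the conclusion holds for every minimizer.

\begin{theorem}\label{thm:stable}
Let either $n=5$ and $s\in(0,1)$, or $n=4$ and $s$ be sufficiently small. Let $\eta>0$. Then there exist a finite set of phases, weights $\sigma^0$, a partition $u^0$ and $\delta>0$ with the following properties.
\begin{enumerate}
\item There are Euclidean weights $\sigma^E$ with $|\sigma^0_{i,j}-\sigma^E_{i,j}|\leq\eta\,\sigma^E_{i,j}$ for all $i,j$.
\item Let $\sigma$ be any weights with $|\sigma_{i,j}-\sigma^0_{i,j}|\leq\delta$ for all $i,j$. Let $u$ be any minimizer in $B_1$ for these weights such that
\[
|\{u\neq u^0\}\cap(B_{1/\delta}\setminus B_1)|\leq\delta .
\]
Then there is a point $x_0\in B_{1/2}$ such that
\begin{equation}\label{eq:far}
\D(u;x_0,r)\geq\delta\qquad\text{for all } r\in(0,\delta).
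\end{equation}
\end{enumerate}
\end{theorem}

Thus the Euclidean assumption in the monotonicity formula cannot be relaxed by any fixed relative error, uniformly in the number of phases.

\begin{remark}
Our results do not decide how large the singular set can be for general weights. They also leave open the dimensions $n\leq3$, and the case of weights satisfying the triangle inequality. The number of phases is obtained by compactness and is not explicit.
\end{remark}

\subsection{The construction}

The phases are pairs $(a,p)$, where $a$ belongs to a fine finite subset of the sphere $\Sn$ and $p=\pm1$. The weights are
\begin{equation}\label{eq:weights}
\sigma^N_{(a,p),(b,q)}:=|a-b|^2+\frac1N\,J(a\cdot b)\,pq+\frac1{N^2}\,|p-q|^2 ,
\end{equation}
with $N$ large and $J\geq0$ to be chosen. Accordingly, we write a partition as $u=(w,\phi)$.

The first term of \eqref{eq:weights} dominates. It makes $w$ behave like a fractional harmonic map into the sphere. We show that, if $w$ resembles the vortex $x/|x|$ at one scale, then it does so at all smaller scales around some point. The phases then record the direction from that point. Hence the second term of \eqref{eq:weights} acts on $\phi$ as an interaction with kernel
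\[
J\Big(\frac{x}{|x|}\cdot\frac{y}{|y|}\Big)\,|x-y|^{-n-s}.
\]
We choose $J$ so that this interaction is strictly convex on cones, but is not convex. The first property forces a conical $\phi$ to be a fine mixture with zero local average. The second shows that such a mixture is not a minimizer. The existence of $J$ comes down to the fact that a certain quotient of hypergeometric functions is not positive definite.

Several tools in the analysis of the vortex are adapted from the theory of harmonic maps. Minimality via Hardy's inequality goes back to J\"ager and Kaul \cite{JK}; see \cite{MP} for a fractional vortex in the plane. The conservation law for sphere-valued maps is that of \cite{MS,MPS}. The improvement of closeness to a cone by linearization follows the scheme of Allard and Almgren \cite{AA}. The persistence of $x/|x|$ for classical harmonic maps in dimension three is due to Hardt and Lin \cite{HL}.

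\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects preliminary facts. The function $J$ is constructed in Section~\ref{sec:J}, and the vortex is studied in Section~\ref{sec:vortex}. In Section~\ref{sec:partitions} we transfer these results to partitions and prove the main theorems. Appendix~\ref{app:cyl} shows that cylinders over minimizers are minimizers.

\subsection{Notation}

We set
\[
K(z):=|z|^{-n-s},\qquad \nu:=\frac{n+s}2,\qquad d:=\frac{n-s}2,\qquad \omega(x):=\frac{x}{|x|},
\]
and
\[
\Lo f(x):=\int_{\R^n}(f(x)-f(y))K(x-y)\,dy,\qquad
\Q(f):=\frac12\iint_{\R^n\times\R^n}|f(x)-f(y)|^2K(x-y)\,dx\,dy.
\]
The operator $\Lo$ is a positive multiple of $(-\Delta)^{s/2}$. Since $s<1$, no principal value is needed, and $\iint_{\Omega\times\Omega^c}K(x-y)\,dx\,dy<\infty$ for every bounded Lipschitz set $\Omega$. We use this fact often. The letters $c$ and $C$ denote positive constants that may change from line to line.

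\section{Preliminaries}\label{sec:prelim}

\subsection{Minimizers of $\F^s$}

Comparison with a partition that is constant in a ball $B$ bounds the energy of a minimizer in $B$. Together with the compact embedding of $H^{s/2}(B)$ in $L^2(B)$ and Fatou's lemma, the same comparison gives existence of minimizers in $B$ for every exterior datum.

\begin{lemma}\label{lem:compact}
Fix the phases and the weights. If $u_k$ is a minimizer in $B_{R_k}$ and $R_k\to\infty$, then a subsequence converges a.e.\ to a minimizer in $\R^n$.
\end{lemma}

\begin{proof}
By the energy bound, a subsequence converges a.e.\ to some $u$. Let $u'=u$ outside a ball $B$. Compare $u_k$ with the partition equal to $u'$ in $B$ and to $u_k$ outside $B$. The energy of this competitor tends to $\F^s(u',B)$, by dominated convergence on $B\times B^c$. Fatou's lemma then gives $\F^s(u,B)\leq\F^s(u',B)$.
\end{proof}

\subsection{The operator $\Lo$ on homogeneous functions}

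Let $Y_\ell$ be a spherical harmonic of degree $\ell$, and let $-n<\re\mu<s$. The formula for the Fourier transform of homogeneous functions \cite[Chapter~IV, Theorem~4.1]{SW} and analytic continuation give, for $x\neq0$,
\begin{equation}\label{eq:symbol}
\Lo\big(|x|^\mu Y_\ell(\omega)\big)=\kappa\,\Lambda_\ell(\mu)\,|x|^{\mu-s}Y_\ell(\omega).
\end{equation}
Here $\kappa=\kappa(n,s)>0$ and
\[
\Lambda_\ell(\mu):=\frac{\Gamma\big(\frac{\ell+\nu+\zeta}2\big)\,\Gamma\big(\frac{\ell+\nu-\zeta}2\big)}{\Gamma\big(\frac{\ell+d+\zeta}2\big)\,\Gamma\big(\frac{\ell+d-\zeta}2\big)},\qquad \zeta:=\mu+d .
\]
In particular,
\begin{equation}\label{eq:lambda}
\Lo\omega=\lambda|x|^{-s}\omega,\qquad\text{where }\lambda:=\kappa\,\Lambda_1(0).
\end{equation}

\begin{lemma}\label{lem:Lambda}
The following hold.
\begin{enumerate}
\item As a function of $\zeta^2$, $\Lambda_\ell$ is holomorphic outside $[\nu^2,\infty)$. It has negative imaginary part in the upper half-plane, and it is real with negative derivative on $(-\infty,\nu^2)$.
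\item If $\mu$ is real and $-2d-\ell<\mu<\ell$, then $\Lambda_{\ell+1}(\mu)>\Lambda_\ell(\mu)$.
\item $\Lambda_\ell(\mu)\sim(|\im\mu|/2)^s$ as $|\im\mu|\to\infty$, uniformly in vertical strips.
\end{enumerate}
\end{lemma}

\begin{proof}
The product formula for $\Gamma$ gives
\[
\Lambda_\ell(\mu)=\Lambda_\ell(-d)\prod_{m\geq0}\frac{1-\zeta^2/x_m}{1-\zeta^2/y_m},\qquad x_m:=(\ell+d+2m)^2,\quad y_m:=(\ell+\nu+2m)^2.
\]
Since $\nu-d=s$, the intervals $[x_m,y_m]$ are disjoint. If $\im\zeta^2>0$, the argument of the $m$-th factor is minus the angle under which $[x_m,y_m]$ is seen from $\zeta^2$. The sum of these arguments lies in $(-\pi,0)$. A holomorphic function that is real on an interval and maps the upper half-plane to the lower one has negative derivative on that interval. This proves (1).

Claim (2) holds because $\Gamma(x+s/2)/\Gamma(x)$ is positive and increasing for $x>0$. Claim (3) is Stirling's formula.
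\end{proof}

Let $f\in H^{s/2}(\R^n;\R^n)$, and let $m(x)$ be the mean of $f$ over the sphere of radius $|x|$. We will use the sharp Hardy inequality \cite{Herbst,Yafaev} in the form
\begin{equation}\label{eq:hardy}
\Q(f)\geq\kappa\int_{\R^n}\frac{\Lambda_0(-d)|m|^2+\Lambda_1(-d)|f-m|^2}{|x|^s}\,dx .
\end{equation}
To obtain it, expand $f$ in spherical harmonics and apply \eqref{eq:symbol} and Plancherel's theorem on the line $\re\mu=-d$. On this line $\Lambda_\ell(\mu)\geq\Lambda_\ell(-d)$, and $\Lambda_\ell(-d)$ increases with $\ell$, by Lemma~\ref{lem:Lambda}.

\subsection{Two inequalities between Gamma functions}

The construction requires
\begin{gather}
\Lambda_1(0)<\frac{n-1}n\,\Lambda_0(-d)+\frac1n\,\Lambda_1(-d),\label{eq:H1}\\
\Gamma(\nu)^2<\Gamma(n)\,\Gamma(s)\cos(\pi d).\label{eq:H2}
\end{gather}

\begin{lemma}\label{lem:numbers}
Both inequalities hold if $n=5$ and $s\in(0,1)$, and also if $n=4$ and $s$ is small.
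\end{lemma}

\begin{proof}
We have
\[
\Lambda_\ell(-d)=\frac{\Gamma\big(\frac{n+2\ell+s}4\big)^2}{\Gamma\big(\frac{n+2\ell-s}4\big)^2},\qquad
\Lambda_1(0)=\frac{\Gamma\big(\frac{n+1}2\big)\Gamma\big(\frac{1+s}2\big)}{\Gamma\big(\frac{n+1-s}2\big)\Gamma\big(\frac12\big)}.
\]
By the concavity of the logarithm, \eqref{eq:H1} holds if
\[
\Phi(s):=\frac{n-1}n\log\Lambda_0(-d)+\frac1n\log\Lambda_1(-d)-\log\Lambda_1(0)>0 .
\]
Let $\Psi=\Gamma'/\Gamma$. Since $\Psi'$ is decreasing, $\Phi$ is concave on $[0,1]$. Also $\Phi(0)=0$.

For $n=5$ and $s=1$, the numbers $\Lambda_0(-d)$, $\Lambda_1(-d)$ and $\Lambda_1(0)$ equal $\pi/4$, $4/\pi$ and $8/(3\pi)$. Hence $5\Phi(1)=\log(3^5\pi^8/2^{21})>0$, and so $\Phi>0$ on $(0,1]$. For $n=4$,
\[
\Phi'(0)=\tfrac34\Psi(1)+\tfrac14\Psi(\tfrac32)-\tfrac12\Psi(\tfrac12)-\tfrac12\Psi(\tfrac52)=\tfrac32\log2-\tfrac56>0 .
\]

We turn to \eqref{eq:H2}. For $n=5$, its left-hand side is less than $4$, while its right-hand side is $24\,\Gamma(s)\sin(\pi s/2)\geq24\,\Gamma(1+s)>12$. For $n=4$, the right-hand side is $6\,\Gamma(s)\cos(\pi s/2)$, which tends to infinity as $s\searrow0$.
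\end{proof}

Until the end of the proof of Theorem~\ref{thm:stable}, we assume that $n\geq4$ and that \eqref{eq:H1} and \eqref{eq:H2} hold. Notice that $d>1$.

\section{A long-range energy without minimizing cones}\label{sec:J}

In this section we construct the function $J$. For $x=e^\tau\theta$ and $y=e^{\tau+h}\theta'$, with $\theta,\theta'\in\Sn$, we have
\begin{equation}\label{eq:polar}
K(x-y)\,dy=e^{-s\tau}\,e^{dh}\,(2\cosh h-2\theta\cdot\theta')^{-\nu}\,dh\,d\theta'.
\end{equation}
This leads us to consider, for $|\eta|<\nu$ and $t\in[-1,1)$,
\[
G_\eta(t):=\int_\R e^{\eta h}(2\cosh h-2t)^{-\nu}\,dh .
\]
The function $G_d$ governs the interaction of $0$-homogeneous functions. The function $G_0$ governs that of functions homogeneous of degree $-d$.

\begin{lemma}\label{lem:notpd}
The quotient $R:=G_0/G_d$ extends continuously to $[-1,1]$, and $1/G_d(t)\leq C(1-t)$. Moreover, there is $Y\in C(\Sn)$ such that
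\begin{equation}\label{eq:neg}
\iint_{\Sn\times\Sn}R(\theta\cdot\theta')\,Y(\theta)Y(\theta')\,d\theta\,d\theta'<0 .
\end{equation}
\end{lemma}

\begin{proof}
\step{Step 1} We compute $G_\eta$ near $t=1$. Let $z:=(1+t)/2$, so that $2\cosh h-2t=4\cosh^2(h/2)-4z$. Expand the integrand in powers of $z$, and use
\[
\int_\R e^{\eta h}(2\cosh(h/2))^{-2\nu-2m}\,dh=\frac{\Gamma(\nu+m+\eta)\Gamma(\nu+m-\eta)}{\Gamma(2\nu+2m)}
\]
and the duplication formula. We find
\[
G_\eta(t)=\frac{\Gamma(\nu+\eta)\Gamma(\nu-\eta)}{\Gamma(2\nu)}\ {}_2F_1\big(\nu+\eta,\nu-\eta;\nu+\tfrac12;z\big).
\]
Set $\varrho:=1-z$ and $\beta:=\nu-\frac12$. Then $\beta>1$ and $\beta$ is not an integer. The connection formula at $z=1$ (see \cite[(15.8.4)]{NIST}) and the identity $\Gamma(\frac12+\eta)\Gamma(\frac12-\eta)=\pi/\cos(\pi\eta)$ give
\begin{equation}\label{eq:connection}
\varrho^\beta G_\eta(t)=\frac{\Gamma(\nu+\frac12)\Gamma(\beta)}{\Gamma(2\nu)}\Big[F_\eta(\varrho)+q_\eta\,\varrho^\beta\widetilde F_\eta(\varrho)\Big].
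\end{equation}
Here $F_\eta$ and $\widetilde F_\eta$ are analytic near $0$ and equal $1$ at $0$, and
\[
q_\eta=\frac{\Gamma(-\beta)}{\pi\,\Gamma(\beta)}\,\Gamma(\nu+\eta)\Gamma(\nu-\eta)\cos(\pi\eta).
\]
The first two claims follow from \eqref{eq:connection}.

Let $k$ be the integer with $k<\beta<k+1$, so that $\Gamma(-\beta)$ has sign $(-1)^{k+1}$. Since $\nu+d=n$ and $\nu-d=s$, condition \eqref{eq:H2} says precisely that
\begin{equation}\label{eq:sign}
(-1)^k(q_0-q_d)>0 .
\end{equation}

\step{Step 2} Let $f(\gamma):=R(\cos\gamma)$, for which $\varrho=\sin^2(\gamma/2)$. By \eqref{eq:connection}, near $\gamma=0$ the function $f$ is a convergent power series in $\varrho$ and $\varrho^\beta$. Thus
\[
f(\gamma)=f_0(\gamma)+(q_0-q_d)\,|\gamma/2|^{2\beta}+f_1(\gamma),
\]
where $f_0$ is smooth and even, and $f_1$ is of class $C^{2k}$ with $f_1^{(2k)}(\gamma)=O(\gamma^2)$. Since $0<2\beta-2k<2$, we deduce from \eqref{eq:sign} that
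\begin{equation}\label{eq:min}
(-1)^kf^{(2k)}(\gamma)>(-1)^kf^{(2k)}(0)\qquad\text{for small }\gamma\neq0 .
\end{equation}

Suppose that \eqref{eq:neg} fails for every $Y$. Then the continuous kernel $R(\theta\cdot\theta')$ is positive semidefinite on $\Sn$, and hence on a great circle. Therefore $f(\gamma)=\sum_{m\geq0}c_m\cos(m\gamma)$, with $c_m\geq0$. As $f$ is of class $C^{2k}$ near $0$, Fatou's lemma applied to its central differences of order $2k$ gives $\sum m^{2k}c_m<\infty$. Consequently,
\[
(-1)^kf^{(2k)}(\gamma)=\sum_{m\geq0}m^{2k}c_m\cos(m\gamma)
\]
attains its maximum at $0$. This contradicts \eqref{eq:min}.
\end{proof}

We fix $\eps_*>0$ so small that \eqref{eq:neg} remains true with $(1+\eps_*e^t)R(t)$ in place of $R(t)$. We then define
\[
J(t):=c_*\,\frac{1+\eps_*e^t}{G_d(t)},\qquad J(1):=0 .
\]
The function $J$ is continuous. By Lemma~\ref{lem:notpd}, we can fix $c_*>0$ so small that
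\begin{equation}\label{eq:Jbound}
0\leq J(a\cdot b)\leq|a-b|^2\qquad\text{for all }a,b\in\Sn .
\end{equation}
For $w:\R^n\to\Sn$, $\phi:\R^n\to[-1,1]$ and a ball $B$, set
\[
\mathcal{J}_w(\phi,B):=\iint_{Q_B}J(w(x)\cdot w(y))\,K(x-y)\,\phi(x)\phi(y)\,dx\,dy .
\]
We say that $\phi$ \emph{minimizes $\mathcal J_w$ in $B$} if it does so among the functions with values in $[-1,1]$ that agree with $\phi$ outside $B$.

\begin{proposition}\label{prop:nocone}
No $0$-homogeneous function $\phi:\R^n\to[-1,1]$ minimizes $\mathcal J_\omega$ in every ball.
\end{proposition}

\begin{proof}
Suppose that $\phi$ does. By \eqref{eq:polar},
\[
V(x):=\int_{\R^n}J(\omega(x)\cdot\omega(y))K(x-y)\phi(y)\,dy=\frac{c_*}{|x|^s}\int_{\Sn}\big(1+\eps_*e^{\omega(x)\cdot\theta'}\big)\phi(\theta')\,d\theta' .
\]
The same computation shows that the kernel of $\mathcal J_\omega$ is integrable on $Q_B$. Comparing $\phi$ with $(1-t\chi_{B_1})\phi$ and letting $t\searrow0$, we get $\int_{B_1}\phi V\leq0$. That is,
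\[
\Big(\int_{\Sn}\phi\Big)^2+\eps_*\sum_{m\geq0}\frac1{m!}\,\Big|\int_{\Sn}\phi(\theta)\,\theta^{\otimes m}\,d\theta\Big|^2\leq0 .
\]
So $\phi$ is orthogonal to all polynomials on the sphere, and $\phi=0$.

Since $0$ is a minimizer, $\mathcal J_\omega(f,B)\geq0$ for every bounded $f$ supported in $B$. Take
\[
f_T(x):=|x|^{-d}\,Y(\omega(x))\,\chi_{\{1<|x|<e^T\}}(x),
\]
with $Y$ as in Lemma~\ref{lem:notpd}. By \eqref{eq:polar},
\[
\frac{\mathcal J_\omega(f_T,B_{e^T})}T=\iint_{\Sn\times\Sn}J(\theta\cdot\theta')Y(\theta)Y(\theta')\int_\R\frac{(1-|h|/T)_+}{(2\cosh h-2\theta\cdot\theta')^{\nu}}\,dh\,d\theta\,d\theta'.
\]
The function $JG_0=c_*(1+\eps_*e^t)R$ is bounded. By dominated convergence and the choice of $\eps_*$, the right-hand side has a negative limit as $T\to\infty$. This is a contradiction.
\end{proof}

\section{Stability of the vortex}\label{sec:vortex}

For $w:\R^n\to\Sn$ and a ball $B$, let
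\[
\En(w,B):=\frac12\iint_{Q_B}|w(x)-w(y)|^2K(x-y)\,dx\,dy .
\]
We call $w$ a \emph{minimizing map} in $B$ if it minimizes $\En(\cdot,B)$ among the maps into $\Sn$ that agree with $w$ outside $B$. It is a minimizing map in $\R^n$ if this holds for every ball.

\subsection{Strict minimality}

\begin{lemma}\label{lem:strict}
Let $w=\omega+\psi$ take values in $\Sn$, with $\psi=0$ outside a ball $B$ and $\En(w,B)<\infty$. Then
\[
\En(w,B)-\En(\omega,B)\geq c\,\Q(\psi).
\]
In particular, $\omega$ is the only minimizing map in $B$ with exterior datum $\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda} and the identity $2\omega\cdot\psi=-|\psi|^2$,
\begin{equation}\label{eq:expand}
\En(w,B)-\En(\omega,B)=\Q(\psi)-\lambda\int_{\R^n}\frac{|\psi|^2}{|x|^s}\,dx .
\end{equation}
Denote by $\langle\cdot\rangle$ the mean over a sphere centered at the origin, and let $m:=\langle\psi\rangle=\langle w\rangle$. We claim that
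\begin{equation}\label{eq:mean}
|m|^2\leq\frac{n-1}n\,\langle|\psi|^2\rangle .
\end{equation}
For $b\in\R^n$, let $g(b):=\langle|\omega+b|\rangle$. The function $\Delta g(b)=(n-1)\langle|\omega+b|^{-1}\rangle$ is radial and superharmonic, so $\Delta g\leq\Delta g(0)=n-1$. Since $g$ is radial, it follows that $g(b)\leq1+\frac{n-1}{2n}|b|^2$. Hence
\[
\langle|\psi|^2\rangle-2b\cdot m=2-2\langle w\cdot(\omega+b)\rangle\geq2-2g(b)\geq-\frac{n-1}n|b|^2 .
\]
The choice $b=\frac n{n-1}m$ gives \eqref{eq:mean}.

Since $\Lambda_0(-d)<\Lambda_1(-d)$, inequalities \eqref{eq:hardy} and \eqref{eq:mean} yield
\[
\Q(\psi)\geq\kappa\Big(\frac{n-1}n\Lambda_0(-d)+\frac1n\Lambda_1(-d)\Big)\int_{\R^n}\frac{|\psi|^2}{|x|^s}\,dx .
\]
The lemma follows from \eqref{eq:expand} and \eqref{eq:H1}.
\end{proof}

Set $\|f\|_*^2:=\int_{\R^n}|f|^2(1+|x|)^{-n-s}dx$.

\begin{corollary}\label{cor:cacc}
If $w=\omega+\psi$ is a minimizing map in $\R^n$, then for every $R\geq1$
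\[
\iint_{B_R\times B_R}|\psi(x)-\psi(y)|^2K(x-y)\,dx\,dy+\int_{B_R}\frac{|\psi|^2}{|x|^s}\,dx\leq C_R\|\psi\|_*^2 .
\]
\end{corollary}

\begin{proof}
Let $B:=B_\rho$, with $\rho\in(R,2R)$. The maps $w_1:=\omega+\psi\chi_B$ and $w_2:=\omega+\psi\chi_{B^c}$ take values in $\Sn$. Expanding the squares,
\[
\En(w_1,B)+\En(w_2,B)-\En(w,B)-\En(\omega,B)=2\iint_{B\times B^c}\psi(x)\cdot\psi(y)\,K(x-y)\,dx\,dy .
\]
By minimality, $\En(w,B)\leq\En(w_2,B)$. Lemma~\ref{lem:strict}, applied to $w_1$, then gives
\[
c\,\Q(\psi\chi_B)\leq\iint_{B\times B^c}\big(|\psi(x)|^2+|\psi(y)|^2\big)K(x-y)\,dx\,dy .
\]
Since $\big||x|-\rho\big|^{-s}$ is integrable in $\rho$, the average of the right-hand side over $\rho\in(R,2R)$ is at most $C_R\|\psi\|_*^2$. We choose a good $\rho$ and use \eqref{eq:hardy}.
\end{proof}

\subsection{The linearized equation}

A vector field $X$ is \emph{tangent} if $X\cdot\omega=0$. As $\Lambda_2(0)>\Lambda_1(0)$, we can fix $\alpha\in(0,s/3)$ such that
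\begin{equation}\label{eq:alpha}
\Lambda_1(3\alpha)+\frac2{n+2}\big(\Lambda_2(3\alpha)-\Lambda_1(3\alpha)\big)>\Lambda_1(0).
\end{equation}

\begin{proposition}\label{prop:liouville}
Let $\psi$ be a tangent field with
\begin{equation}\label{eq:growth}
\int_{B_1}\frac{|\psi|^2}{|x|^s}\,dx<\infty\qquad\text{and}\qquad\int_{B_R}|\psi|^2\,dx\leq R^{n+2\alpha}\quad\text{for all }R\geq1 .
\end{equation}
Assume that, for every tangent $X\in C^\infty_c(\R^n\setminus\{0\};\R^n)$,
\begin{equation}\label{eq:jacobi}
\int_{\R^n}\psi\cdot\big(\Lo X-\lambda|x|^{-s}X\big)\,dx=0 .
\end{equation}
Then $\psi=A\omega+(\xi\cdot\nabla)\omega$ for an antisymmetric matrix $A$ and a vector $\xi$, with $|A|+|\xi|\leq C$.
\end{proposition}

\begin{proof}
\step{Step 1} We separate variables. The space of square integrable tangent fields on $\Sn$ has an orthogonal basis of fields $Y$ of two types (see \cite{Folland}).

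In the first type, the Cartesian components of $Y$ are spherical harmonics of a degree $\ell\geq1$. For $\ell=1$ these are the fields $A\theta$, with $A$ antisymmetric. For this type we set
\[
P:=\Lambda_\ell-\Lambda_1(0).
\]

In the second type, $Y$ is the tangential gradient of a homogeneous harmonic polynomial $H$ of degree $\ell\geq1$. On $\Sn$ we have
\[
Y=(1-t_\ell)\,\nabla H+t_\ell\big(|x|^2\nabla H-(n+2\ell-2)\,xH\big),\qquad t_\ell:=\frac{\ell}{n+2\ell-2}.
\]
The two fields on the right are harmonic, of degrees $\ell-1$ and $\ell+1$, and each has tangential part $Y$. For this type we set
\[
P:=(1-t_\ell)\Lambda_{\ell-1}+t_\ell\Lambda_{\ell+1}-\Lambda_1(0).
\]

For $g\in C_c^\infty(\R)$, write $\widehat g(\mu):=\int g(\tau)e^{-\mu\tau}d\tau$ and
\[
Pg(\tau):=\frac1{2\pi i}\int P(\mu)\,\widehat g(\mu)\,e^{\mu\tau}\,d\mu,
\]
where the integral is over any vertical line in $\{-n<\re\mu<s\}$. Let $X=g(\log|x|)Y(\omega)$. By \eqref{eq:symbol}, the tangential part of $\Lo X-\lambda|x|^{-s}X$ is $\kappa|x|^{-s}(Pg)(\log|x|)\,Y(\omega)$, for both types. Thus $f(\tau):=\int_{\Sn}\psi(e^\tau\theta)\cdot Y(\theta)\,d\theta$ satisfies
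\begin{equation}\label{eq:scalar}
\int_\R f\,(Pg)\,e^{2d\tau}\,d\tau=0\qquad\text{for all }g\in C_c^\infty(\R).
\end{equation}

\step{Step 2} We find the zeros of $P$ in the strip $S:=\{|\re\mu+d|\leq d+3\alpha\}$. By Lemma~\ref{lem:Lambda}(1), $P$ has at most one zero as a function of $\zeta^2$. That zero is real and simple, and $P$ is decreasing for real $\zeta^2<\nu^2$.

If $\ell\geq2$, then $t_\ell\geq2/(n+2)$. By \eqref{eq:alpha} and Lemma~\ref{lem:Lambda}(2), we get $P(3\alpha)>0$ for both types. So $P$ has no zeros in $S$.

If $\ell=1$, then $P(\mu_0)=0$, where $\mu_0=0$ for the first type and $\mu_0=-1$ for the second. The latter follows from $t_1=1/n$ and
\[
\Lambda_0(-1)=\frac{n-1-s}{n-1}\,\Lambda_1(0),\qquad\Lambda_2(-1)=(1+s)\,\Lambda_1(0).
\]
Since $\mu_0>-d$, the zeros of $P$ in $S$ are exactly $\mu_0$ and $-2d-\mu_0$, and both are simple.

\step{Step 3} Let $h\in C_c^\infty(\R)$ be such that $\widehat h$ vanishes at the zeros of $P$ in $S$. By Lemma~\ref{lem:Lambda}(3), $\widehat h/P$ is holomorphic and rapidly decreasing in $S$. Hence it is the transform of a smooth function $g$. Shifting the line of integration, we see that $g$ and all its derivatives are $O(\min\{e^{3\alpha\tau},e^{-(2d+3\alpha)\tau}\})$.

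Let $g_m:=g\,\chi(\cdot/m)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Integrating over the lines $\re\mu=2\alpha$ and $\re\mu=-2d-2\alpha$, we find
\[
|Pg_m(\tau)-h(\tau)|\leq o(1)\min\{e^{2\alpha\tau},e^{-(2d+2\alpha)\tau}\}\qquad\text{as }m\to\infty .
\]
By \eqref{eq:growth}, this weight is integrable against $|f|e^{2d\tau}$. So \eqref{eq:scalar} gives $\int fh\,e^{2d\tau}d\tau=0$.

It follows that $f=0$ if $\ell\geq2$, and that $f$ is a linear combination of $e^{\mu_0\tau}$ and $e^{-(2d+\mu_0)\tau}$ if $\ell=1$. The second exponential is excluded, because $\int_{-\infty}^0f^2e^{2d\tau}d\tau<\infty$ by \eqref{eq:growth}. Therefore
\[
\psi=A\omega+\frac{\xi-(\xi\cdot\omega)\omega}{|x|}=A\omega+(\xi\cdot\nabla)\omega .
\]
The two terms are orthogonal in $L^2(B_1)$, so $|A|+|\xi|\leq C$.
\end{proof}

\subsection{Improvement of closeness}

For $w:\R^n\to\Sn$, define
\[
\ex(w;x,r):=\min_{O\in O(n)}\ \sup_{R\geq r}\ \Big(\frac rR\Big)^\alpha\Big(\frac1{R^n}\int_{B_R(x)}|w(y)-O\omega(y-x)|^2\,dy\Big)^{1/2}.
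\]
Thanks to the decaying factor, $\ex(w;x,r)$ is continuous under a.e.\ convergence of $w$. Also, since $|\nabla\omega|\leq C/|x|$,
\begin{equation}\label{eq:translate}
\int_{B_R}|\omega(\cdot+z)-\omega|^2\leq C|z|^2(R+|z|)^{n-2}.
\end{equation}

\begin{proposition}\label{prop:improve}
There are $\vartheta\in(0,\frac12]$, $\eps_0>0$ and $C_0>0$ with the following property. If $w$ is a minimizing map in $\R^n$ and $\ex(w;0,1)\leq\eps$, with $\eps\in(0,\eps_0]$, then there is a point $z$ such that
\[
|z|\leq C_0\eps\qquad\text{and}\qquad\ex(w;z,\vartheta)\leq\eps/2 .
\]
\end{proposition}

\begin{proof}
Let $w_k$ be minimizing maps with $\ex(w_k;0,1)\leq\eps_k\to0$. It suffices to prove the conclusion along a subsequence, with $\vartheta$ and $C_0$ depending only on $n$ and $s$. Composing $w_k$ with an orthogonal matrix, we may assume that $\psi_k:=(w_k-\omega)/\eps_k$ satisfies
\[
\int_{B_R}|\psi_k|^2\leq R^{n+2\alpha}\qquad\text{for all }R\geq1 .
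\]
Since $2\alpha<s$, the norms $\|\psi_k\|_*$ are bounded and their tails are uniformly small. By Corollary~\ref{cor:cacc}, a subsequence converges in $\|\cdot\|_*$ to a field $\psi$ satisfying \eqref{eq:growth}. This field is tangent, because $2\omega\cdot\psi_k=-\eps_k|\psi_k|^2$.

\step{Step 1} We prove \eqref{eq:jacobi}. Given $X$, let $M:=X\otimes\omega-\omega\otimes X$. This is a smooth, compactly supported field of antisymmetric matrices, and $M\omega=X$. Define
\[
\mathcal B(f,g):=\iint_{\R^n\times\R^n}g(y)\cdot(M(x)-M(y))f(x)\,K(x-y)\,dx\,dy .
\]
The form $\mathcal B$ is symmetric. Moreover $|\mathcal B(f,g)|\leq C_X\|f\|_*\|g\|_*$, because
\[
\int_{\R^n}|M(x)-M(y)|K(x-y)\,dy\leq C_X(1+|x|)^{-n-s}.
\]
For a minimizing map $w$, differentiating the energy of $e^{tM}w$ at $t=0$ gives $\mathcal B(w,w)=0$. Applying this to $w_k$ and to $\omega$, we get
\[
2\mathcal B(\omega,\psi_k)+\eps_k\mathcal B(\psi_k,\psi_k)=0 ,
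\]
and hence $\mathcal B(\omega,\psi)=0$. This is \eqref{eq:jacobi}, since by \eqref{eq:lambda}
\[
\int_{\R^n}(M(x)-M(y))\,\omega(x)K(x-y)\,dx=-\Lo X(y)+\lambda|y|^{-s}X(y).
\]

\step{Step 2} By Proposition~\ref{prop:liouville}, $\psi=A\omega+(\xi\cdot\nabla)\omega$, with $|A|+|\xi|\leq C_0$. Set
\[
z_k:=-\eps_k\xi,\qquad v_k:=e^{\eps_kA}\,\omega(\cdot-z_k).
\]
Since $\nabla\omega\in L^2_{\rm loc}$, we have $(v_k-\omega)/\eps_k\to\psi$ in $L^2_{\rm loc}$. Therefore, for any fixed $\vartheta$,
\[
\sup_{\vartheta\leq R\leq1}\ \frac1{R^n}\int_{B_R(z_k)}|w_k-v_k|^2=o(\eps_k^2).
\]
For $R\geq1$, we have $B_R(z_k)\subset B_{2R}$, and \eqref{eq:translate} gives
\[
\Big(\frac\vartheta R\Big)^{2\alpha}\frac1{R^n}\int_{B_R(z_k)}|w_k-v_k|^2\leq C\vartheta^{2\alpha}\eps_k^2,
\]
with $C=C(n,s)$. Choosing $\vartheta$ with $C\vartheta^{2\alpha}\leq1/4$, we conclude that $\ex(w_k;z_k,\vartheta)\leq\eps_k/2$ for large $k$.
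\end{proof}

\section{From sphere-valued maps to partitions}\label{sec:partitions}

\begin{definition}
Let $N\geq2$. A \emph{model of order $N$} consists of a finite set $Z\subset\Sn$ that is $1/N$-dense, the phases $I=Z\times\{-1,1\}$, and weights $\sigma$ such that
\[
|\sigma_{i,j}-\sigma^N_{i,j}|\leq N^{-2}\sigma^N_{i,j}\qquad\text{for all }i,j\in I,
\]
where $\sigma^N$ is given by \eqref{eq:weights}.
\end{definition}

Let $\sigma^E$ be the Euclidean weights of the points $(a,p/N)\in\R^{n+1}$. By \eqref{eq:Jbound},
\begin{equation}\label{eq:closeE}
|\sigma^N_{i,j}-\sigma^E_{i,j}|\leq N^{-1}\sigma^E_{i,j}.
\end{equation}
In particular, $\sigma^N$ vanishes on the diagonal and is positive off it.

\subsection{The limit as $N\to\infty$}

A \emph{step map} in a ball $B$ is a map that is constant on $Q\cap B$ for each cube $Q$ of some grid. The density of step maps for orders below $1/2$ is well known (see \cite{BBM}). We include a proof that respects the constraint.

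\begin{lemma}\label{lem:step}
Let $w:\R^n\to\Sn$ satisfy $\En(w,B)<\infty$. Then there are maps $w_m:\R^n\to\Sn$ that are step maps in $B$, agree with $w$ outside $B$, and satisfy $\En(w_m,B)\to\En(w,B)$.
\end{lemma}

\begin{proof}
Let $v$ equal $w$ in $B$ and a constant unit vector outside $B$, so that $\Q(v)<\infty$. Take a grid of side $h$. In each cube $Q$ choose a value $v_Q\in\Sn$ of $v$ with
\[
\int_Q|v-v_Q|^2\leq\frac1{|Q|}\iint_{Q\times Q}|v(x)-v(y)|^2\,dx\,dy ,
\]
and let $v_h:=v_Q$ on $Q$. Set
\[
\epsilon(h):=\iint_{\{|x-y|\leq2\sqrt n\,h\}}|v(x)-v(y)|^2K(x-y)\,dx\,dy,
\]
which tends to $0$ with $h$. We have $\|v_h-v\|_{L^2}^2\leq Ch^s\epsilon(h)$. So the pairs with $|x-y|>h$ contribute at most $C\epsilon(h)$ to $\Q(v_h-v)$. The remaining pairs contribute at most $\epsilon(h)$ plus
\[
Ch^{n-s}\sum_{Q,Q'\text{ adjacent}}|v_Q-v_{Q'}|^2\leq Ch^{-s}\|v_h-v\|_{L^2}^2+C\epsilon(h)\leq C\epsilon(h).
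\]
Hence $\Q(v_h-v)\to0$. Take $w_m:=v_{h_m}$ in $B$, along a sequence that converges a.e. The interactions on $B\times B^c$ converge by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:limit}
Let $u_k=(w_k,\phi_k)$ be minimizers in a ball $B$, for models of orders $N_k\to\infty$. Then $\En(w_k,B)$ is bounded, and so $w_k$ is relatively compact in $L^2(B)$.

If moreover $w_k\to w$ a.e.\ in $\R^n$ and $\phi_k\to\phi$ weakly$^*$ in $L^\infty(\R^n)$, then $w$ is a minimizing map in $B$ and $\phi$ minimizes $\mathcal J_w$ in $B$.
\end{proposition}

\begin{proof}
By \eqref{eq:closeE}, $\F^s(u_k,B)\geq(1-o(1))\,\En(w_k,B)$. Comparison with a partition that is constant in $B$ gives the first claim.

\step{Step 1} Let $w'$ be a step map in $B$, with values in $\Sn$, that agrees with $w$ outside $B$. Let $u_k':=u_k$ outside $B$. In $B$, let $u_k':=(w_k',1)$, where $w_k'$ is obtained by moving each value of $w'$ to a nearest point of the set $Z$ of the $k$-th model. By dominated convergence, $\F^s(u_k',B)\to\En(w',B)$. Minimality and Fatou's lemma give
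\[
\En(w,B)\leq\liminf_{k\to\infty}\En(w_k,B)\leq\limsup_{k\to\infty}\En(w_k,B)\leq\En(w',B).
\]
By Lemma~\ref{lem:step}, this holds for every $w'$ with values in $\Sn$ that agrees with $w$ outside $B$. So $w$ is a minimizing map in $B$. Taking $w'=w$, we also get $\En(w_k,B)\to\En(w,B)$.

The densities $|w_k(x)-w_k(y)|^2K(x-y)$ converge a.e.\ and their integrals converge, so they converge in $L^1(Q_B)$. By \eqref{eq:Jbound} and the continuity of $J$, it follows that
\begin{equation}\label{eq:L1}
J(w_k(x)\cdot w_k(y))K(x-y)\to J(w(x)\cdot w(y))K(x-y)\qquad\text{in }L^1(Q_B).
\end{equation}

\step{Step 2} Let $\phi'$ be a step function in $B$, with values $\pm1$, that agrees with $\phi$ outside $B$. Let $\phi_k'$ equal $\phi'$ in $B$ and $\phi_k$ outside $B$. We compare $u_k$ with $(w_k,\phi_k')$.

Both partitions have bounded energy, so replacing $\sigma$ by $\sigma^{N_k}$ causes an error $O(N_k^{-2})$. The first term of \eqref{eq:weights} gives the same contribution to both energies. The third term contributes a nonnegative amount for $u_k$, and $O(N_k^{-2})$ for the competitor. Multiplying by $2N_k$, we obtain
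\[
\mathcal J_{w_k}(\phi_k,B)\leq\mathcal J_{w_k}(\phi_k',B)+O(N_k^{-1}).
\]
Finite sums of products are dense in $L^1(\R^{2n})$. Hence $\phi_k(x)\phi_k(y)\to\phi(x)\phi(y)$ weakly$^*$, and likewise for $\phi_k'$. By \eqref{eq:L1}, $\mathcal J_w(\phi,B)\leq\mathcal J_w(\phi',B)$.

For the same reason, $\mathcal J_w(\cdot,B)$ is sequentially weakly$^*$ continuous. Every function from $B$ to $[-1,1]$ is a weak$^*$ limit of step functions with values $\pm1$. So $\phi$ minimizes $\mathcal J_w$ in $B$.
\end{proof}

If the $u_k$ are minimizers in balls that exhaust $\R^n$, a diagonal argument gives a subsequence to which Proposition~\ref{prop:limit} applies in every ball. We use this in the next two lemmas.

\begin{lemma}\label{lem:persist}
For every $\eps\in(0,\eps_0]$ there is $N(\eps)$ with the following property. Let $u=(w,\phi)$ be a minimizer in $B_{N(\eps)}$, for a model of order at least $N(\eps)$, with $\ex(w;0,1)\leq\eps$. Then there is $z$ with $|z|\leq C_0\eps$ and $\ex(w;z,\vartheta)\leq\eps$.
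\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(w_k,\phi_k)$ with $k$ in place of $N(\eps)$. Along a subsequence, $w_k$ converges a.e.\ to a minimizing map $w$ in $\R^n$ with $\ex(w;0,1)\leq\eps$. Proposition~\ref{prop:improve} gives $z$ with $|z|\leq C_0\eps$ and $\ex(w;z,\vartheta)\leq\eps/2$. Then $\ex(w_k;z,\vartheta)\leq\eps$ for large $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:far}
There is $N_1\geq2$ with the following property. Let $u=(w,\phi)$ be a minimizer in $B_{N_1}$, for a model of order at least $N_1$, with $\ex(w;0,1)\leq1/N_1$. Then $\D(u;0,N_1)\geq N_1^{-n-1}$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_k=(w_k,\phi_k)$ with $k$ in place of $N_1$. So there are cones $v_k$ with vertex $0$ such that $|\{u_k\neq v_k\}\cap B_k|\leq1/k$. Along a subsequence, $w_k\to O\omega$ a.e., for some $O\in O(n)$, and $\phi_k\to\phi$ weakly$^*$.

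The function $\phi$ is also the weak$^*$ limit of the second components of $v_k$, so it is $0$-homogeneous. By Proposition~\ref{prop:limit}, it minimizes $\mathcal J_{O\omega}=\mathcal J_\omega$ in every ball. This contradicts Proposition~\ref{prop:nocone}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}

By Lemma~\ref{lem:numbers}, all the previous results apply.

\step{Step 1} We fix the parameters. By \eqref{eq:translate}, there is $C_1=C_1(n,s)$ such that
\begin{equation}\label{eq:recenter}
\ex(w;x',r')\leq C_1\big(\ex(w;x,r)+t\big)\qquad\text{if }\ |x'-x|\leq tr,\quad t\leq2,\quad\vartheta r\leq r'\leq r .
\end{equation}
Fix $\eps\in(0,\eps_0]$ with $C_0\eps\leq1$ and $C_1(1+2C_0)\eps\leq1/N_1$. Let
\[
N_2:=\max\{N(\eps),N_1\},\qquad r_0:=\frac1{8N_2}.
\]

We claim that the following holds for all large $N$. If $u=(w,\phi)$ is a minimizer in $B_1$ for a model of order $N$, and
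\begin{equation}\label{eq:data}
\int_{B_N\setminus B_1}|w-\omega|^2\leq\frac1N ,
\end{equation}
then $\ex(w;0,r_0)\leq\eps$. Indeed, take any sequence of such minimizers with $N\to\infty$. By Proposition~\ref{prop:limit}, a subsequence of the first components converges a.e.\ to a minimizing map in $B_1$ with exterior datum $\omega$. By Lemma~\ref{lem:strict} this map is $\omega$, and the claim follows from the continuity of $\ex$.

Fix such an $N$, with $N\geq N_2$ and $N\geq1/\eta$. Choose a finite $1/N$-dense set $Z\subset\Sn$ so fine that a nearest-point projection $w^0$ of $\omega$ onto $Z$ satisfies $\int_{B_N}|w^0-\omega|^2\leq1/(2N)$. Let
\[
I:=Z\times\{-1,1\},\qquad\sigma^0:=\sigma^N,\qquad u^0:=(w^0,1).
\]
Property (1) is \eqref{eq:closeE}. Finally, let
\[
\delta:=\min\Big\{\frac1{8N},\ r_0,\ N_1^{-n-1},\ N^{-2}\min_{i\neq j}\sigma^0_{i,j}\Big\}.
\]

\step{Step 2} Let $\sigma$ and $u=(w,\phi)$ be as in (2). The weights $\sigma$ define a model of order $N$, and \eqref{eq:data} holds. Hence $\ex(w;0,r_0)\leq\eps$.

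Set $r_l:=\vartheta^lr_0$ and $z_0:=0$. Applying Lemma~\ref{lem:persist} repeatedly, after translation and scaling, we find points $z_l$ such that
\[
\ex(w;z_l,r_l)\leq\eps\qquad\text{and}\qquad|z_{l+1}-z_l|\leq C_0\eps\,r_l\qquad\text{for all }l\geq0 .
\]
The lemma applies at each step, since $|z_l|\leq2r_0\leq1/4$ and thus $B_{N_2r_l}(z_l)\subset B_1$. The points $z_l$ converge to some $x_0\in B_{1/2}$, and $|x_0-z_l|\leq2C_0\eps\,r_l$.

\step{Conclusion} By \eqref{eq:recenter} and the choice of $\eps$,
\[
\ex(w;x_0,r)\leq1/N_1\qquad\text{for all }r\in(0,r_0].
\]
Lemma~\ref{lem:far}, applied to $u(x_0+r\,\cdot)$, gives $\D(u;x_0,N_1r)\geq N_1^{-n-1}$ for all $r\in(0,r_0]$. This proves \eqref{eq:far}. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:mono}}

Let $n_0=5$, or $n_0=4$ if $s$ is small. In $\R^{n_0}$, take a minimizer in $B_1$ for the weights $\sigma^0$ with exterior datum $u^0$. Let $v$ be one of its blow-ups at the point $x_0$ of Theorem~\ref{thm:stable}. By Lemma~\ref{lem:compact}, $v$ exists and is a minimizer in $\R^{n_0}$.

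The quantity $\D$ is continuous under local convergence in measure. Hence \eqref{eq:far} gives $\D(v;0,r)\geq\delta$ for all $r>0$. The same bound holds for every blow-up $v'$ of $v$ at $0$. So $v'$ is not a cone with vertex $0$. It is not a cone with another vertex either, since otherwise $\D(v';0,r)\to0$ as $r\to\infty$.

For $n\geq n_0$, let $u(x,t):=v(x)$, where $(x,t)\in\R^{n_0}\times\R^{n-n_0}$. By Lemma~\ref{lem:cyl}, $u$ is a minimizer in $\R^n$. Its blow-ups at the points of $L:=\{0\}\times\R^{n-n_0}$ are cylinders over blow-ups of $v$ at $0$. A cylinder is a cone only if its base is a cone. This proves Theorem~\ref{thm:main}.

Suppose now that $\Theta$ is as in Corollary~\ref{cor:mono}. By Lemma~\ref{lem:compact}, $\Theta$ is bounded, so $\Theta(u(r\,\cdot))$ has a limit as $r\searrow0$. If $u'$ is a blow-up of $u$ at $0$, then $\Theta(u'(r\,\cdot))$ equals this limit for every $r>0$. Thus $u'$ is a cone, a contradiction. \qed

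\appendix
\section{Analysis of cylinders}\label{app:cyl}

For two phases, the minimality of cylinders is proved in \cite{CRS} by means of the extension problem. For general weights we use slicing by tilted hyperplanes instead.

\begin{lemma}\label{lem:cyl}
For any weights, if $u$ is a minimizer in $\R^n$, then $U(x,t):=u(x)$ is a minimizer in $\R^{n+1}$.
\end{lemma}

\begin{proof}
Let $d\pi(\xi):=(1+|\xi|^2)^{-(2n+s)/2}d\xi$ on $\R^n$. Its marginal in any direction is $c\,(1+\tau^2)^{-(n+1+s)/2}d\tau$. Hence, for $x\neq y$ and $g\geq0$,
\begin{equation}\label{eq:slice}
\iint\frac{g(t+\xi\cdot x,\ t+\xi\cdot y)}{|x-y|^{n+s}}\,dt\,d\pi(\xi)=c\iint\frac{g(t,t')\,dt\,dt'}{(|x-y|^2+|t-t'|^2)^{(n+1+s)/2}} .
\end{equation}

Let $\Omega:=B\times(-T,T)$, where $B\subset\R^n$ is a ball. Integrating the kernel in the last variable shows that $\F^s(U,\Omega)<\infty$. Let $W=U$ outside $\Omega$, with $\F^s(W,\Omega)<\infty$. Each slice $W_{t,\xi}(x):=W(x,t+\xi\cdot x)$ agrees with $u$ outside $B$.

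The difference of the energy densities of $W$ and $U$ is integrable on $\R^{n+1}\times\R^{n+1}$. Applying \eqref{eq:slice} to its positive and negative parts, we get
\[
c\,\big(\F^s(W,\Omega)-\F^s(U,\Omega)\big)=\iint\big(\F^s(W_{t,\xi},B)-\F^s(u,B)\big)\,dt\,d\pi(\xi)\geq0 .\qedhere
\]
\end{proof}

\end{document}
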